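# Unprovability of circuit upper bounds beyond Cook's theory PV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krajíček and Oliveira showed that PV does not prove $\mathrm P\subseteq\mathrm{SIZE}(n^k)$ for any fixed $k$. We extend this, for every $k$, to a theory with $\Sigma^b_1$-replacement and $\Sigma^b_1$-induction of non-constant length, and to the theory of all true sentences whose existential quantifiers range over strings of subpolynomial length. For linear and nearly linear size we extend it to $\mathrm{PV}+\Sigma^b_1\text{-LLIND}$, by means of a trade-off between circuit size and the length of induction. An oracle construction shows that no relativizing argument improves the trade-off, or reaches $S^1_2$ or $\mathrm{APC}_1$.

## 1. Introduction

Cook's theory PV [Coo75] formalizes reasoning with polynomial time concepts. Buss's theory $S^1_2$ [Bus86] adds to it induction of polynomial length for NP predicates, and Jeřábek's $\mathrm{APC}_1$ [Jer07] adds the dual weak pigeonhole principle. No superlinear circuit lower bound is known for P, but one can ask which of these theories are at least consistent with such a bound.

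Krajíček and Oliveira [KO17], building on Santhanam and Williams [SW14], proved that for every $k$ some language in P has no PV-provable upper bound $O(n^k)$. They asked about $S^1_2$ and $\mathrm{APC}_1$. Their formalization was improved in [BM20], and [BKO20] treats upper bounds that hold only infinitely often. The latter paper also covers $S^1_2$, but with the hard language in NP.

For languages in P, the strongest theory reached so far is, to our knowledge, PV with the replacement scheme $\mathrm{BB}(\Sigma^b_1)$. This is due to Ježil and Tsintsilidas [JT26], who also show that the inclusions
$$\mathrm{PV}+\mathrm{BB}(\Sigma^b_1)\ \subseteq\ \mathrm{PV}+\Sigma^b_1\text{-LLIND}\ \subseteq\ S^1_2$$
are proper unless $\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$. The three theories correspond to Student–Teacher computations with constantly, polylogarithmically and polynomially many rounds. In the related setting of learning, Carmosino, Kabanets, Kolokolova and Oliveira [CKKO21] handled $o(\log n/\log\log n)$ rounds for size $n(\log n)^{O(1)}$.

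Here we prove unconditionally that a non-constant number of rounds can be handled for every $k$. We also prove that the middle theory, with its polylogarithmically many rounds, does not prove that P has circuits of size $n2^{(\log n)^\gamma}$ for any $\gamma<1$. More generally, induction of length $r^{O(1)}$ does not suffice for size $n^{1+1/r}$, whereas relative to an oracle any prescribed length $r^{\omega(1)}$ does.

We do not settle the unrelativized questions about $S^1_2$ and $\mathrm{APC}_1$. We show that both require non-relativizing methods, and that a negative answer for $S^1_2$ would give fixed-polynomial circuit lower bounds for NP.

## 2. Formalization and statement of the theorems

We work in the language of PV and identify numbers with binary strings; see [Kra95] for background. The set of true universal sentences is denoted $\mathrm{True}_0$. It contains PV. Lists have a self-delimiting encoding with $|\langle y_1,\dots,y_j\rangle|=2+2\sum_i(|y_i|+1)$. A circuit with at most $s$ inputs and gates has a code of length $O(s\log s)$.

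For a unary PV symbol $h$, a size function $s$ and $c\ge1$, let $\mathrm{UP}_{s,c}(h)$ be the sentence
$$\forall 1^{(n)}(n\ge1)\ \exists\text{ circuit }C\text{ of size}\le c\,s(n)\ \forall x(|x|=n),\quad h(x)\ne0\leftrightarrow C(x)=1 .$$
A theory *proves* $\mathrm P\subseteq\mathrm{SIZE}(s)$ if for every $h$ it proves $\mathrm{UP}_{s,c}(h)$ for some $c$. Following [BKO20], let $\mathrm{UP}^{io}_k(h)$ be
$$\forall 1^{(n)}\ \exists 1^{(N)}(N\ge n)\ \exists\text{ circuit }C\text{ of size}\le N^k\ \forall x(|x|=N),\quad h(x)\ne0\leftrightarrow C(x)=1 .$$
Over PV, each $\mathrm{UP}_{n^k,c}(h)$ implies $\mathrm{UP}^{io}_{k+1}(h)$.

A *bound* is a nondecreasing function $r$ with $2\le r(n)\le n+2$ that is computable in time polynomial in $n$. For an open formula $\varphi$ with parameters, put
$$\varphi'(i,y):=|y|\le|b|\wedge\varphi(i,y),\qquad \psi(i):=\exists y\,\varphi'(i,y).$$
The theory $T_r$ consists of $\mathrm{True}_0$ and the schemes
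$$\forall i<|a|\ \psi(i)\ \to\ \exists w\,\forall i<|a|\ \varphi'(i,(w)_i),\tag{BB}$$
$$\psi(0)\wedge\forall i<R\,(\psi(i)\to\psi(i+1))\ \to\ \psi(R),\qquad R=r(|a|)^c,\ c\ge1.\tag{IND}$$
By (BB) every $\Sigma^b_1$-formula is equivalent to a strict one, so $T_r$ proves both schemes for all $\Sigma^b_1$-formulas. Thus every $T_r$ contains $\mathrm{PV}+\mathrm{BB}(\Sigma^b_1)$. It contains $\Sigma^b_1$-LLIND, that is, induction up to $||a||$, when $r(n)\ge(\log n)^{\Omega(1)}$. For $r(n)=n+2$ it is $S^1_2+\mathrm{True}_0$.

The theory $\mathrm{True}_{\rm sub}$ consists of all true sentences built from open formulas using $\wedge$, $\vee$, arbitrary universal quantifiers, and *short* existential quantifiers $\exists y\,(|y|\le b(|t|)\wedge\cdots)$. Here $t$ is a term without $y$, and $b(n)\le n^{o(1)}$ is computable in time polynomial in $n$. This theory contains $\mathrm{True}_0$, length induction for formulas with any number of alternating short quantifiers, and the dual weak pigeonhole principle for short strings with arbitrary parameters.

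**Theorem 2.1.**

(a) *There is an unbounded bound $r$ such that for every $k\ge1$ there is a PV symbol $h$ with $T_r\nvdash\mathrm{UP}^{io}_k(h)$.*

(b) *For every $k\ge1$ there is a PV symbol $h$ with $\mathrm{True}_{\rm sub}\nvdash\mathrm{UP}^{io}_k(h)$.*

Part (a) implies the unprovability results for P of [KO17, BKO20, JT26]. Its bound $r$ is not explicit. For smaller circuits we obtain explicit and much longer induction. Call a bound *regular* if $r(n)=O(\log n)$ and $r(n^2)\le r(n)^2$ for all $n$, and put $s_r(n)=\lceil n^{1+1/r(n)}\rceil$.

**Theorem 2.2.** *For every regular bound $r$, the theory $T_r$ does not prove $\mathrm P\subseteq\mathrm{SIZE}(s_r)$.*

Taking $r(n)=2+\lfloor|n|^{(1-\gamma)/2}\rfloor$ gives the following.

**Corollary 2.3.** *For every rational $0<\gamma<1$, the theory $\mathrm{True}_0+\Sigma^b_1\text{-LLIND}$ does not prove $\mathrm P\subseteq\mathrm{SIZE}(n2^{\lfloor|n|^\gamma\rfloor})$. In particular, it does not prove that P has linear size circuits.*

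For an oracle $A$, relativized theories have symbols for all polynomial time algorithms with oracle $A$, and include the universal sentences true for $A$. Circuits may then have $A$-gates, and their size is the number of wires. The proofs of Theorems 2.1 and 2.2 work for every oracle, with the bound in Theorem 2.1(a) computed using the oracle.

**Theorem 2.4.**

(a) *Let $r$ be a regular bound and let $r'$ be a bound with $\log r'(n)/\log r(n)\to\infty$. There is an oracle $A$ such that $T^A_{r'}$ proves $\mathrm P^A\subseteq\mathrm{SIZE}^A(s_r)$.*

(b) *There is an oracle $A$ such that $\mathrm{APC}^A_1+\mathrm{True}^A_0$ proves $\mathrm P^A\subseteq\mathrm{SIZE}^A(n)$.*

For constant $r$, part (a) says that induction of any prescribed unbounded length proves upper bounds $n^{1+\varepsilon}$ relative to some oracle. For $r(n)=2+|n|$ and $r'(n)=n+2$, it says that $S^1_2+\mathrm{True}_0$ proves linear upper bounds relative to some oracle.

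**Remark 2.5.** Suppose that $b(n)=n^\varepsilon$ were allowed in $\mathrm{True}_{\rm sub}$ for a single $\varepsilon>0$. By padding $t$, the theory would prove every true sentence $\mathrm{UP}_{n^k,c}(h)$. Such an extension of Theorem 2.1(b) would therefore imply that $\mathrm P\not\subseteq\mathrm{SIZE}(n^k)$ for all $k$.

The idea of the proofs is as follows. A proof of an upper bound gives a student who proposes circuits and learns from counterexamples. For a suitable diagonal language, a short description of a proposed circuit is itself a counterexample, and small circuits for P supply short descriptions. Each description depends on the earlier ones, so their lengths grow from round to round.

The main new step, in Section 5, controls this growth. Provability of the upper bounds allows descriptions to be *found* in polynomial time. A whole block of rounds can then be treated as one move of another student, and its history can be compressed again. Each repetition of this step multiplies the number of rounds.

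## 3. Witnessing and succinct descriptions

We use the existence of Herbrand saturated models.

**Theorem 3.1** ([Avi02, Section 3]). *Every consistent universal theory has a model $M$ with the following property. If $\varphi$ is open with parameters in $M$ and $M\models\forall\bar x\exists y\,\varphi(\bar x,y)$, then $M\models\forall\bar x\bigvee_{i\le q}\varphi(\bar x,t_i(\bar x,\bar p))$ for some terms $t_1,\dots,t_q$ and some $\bar p\in M$.*

A *teacher* is a function $H$ with $|H(u)|\le|u|$ for all $u$. An oracle algorithm queries $H$ in *rounds*, all queries of one round being asked simultaneously. The next lemma is a variant of the witnessing theorems in [Zam96, CT06, JT26], and we include its proof.

**Lemma 3.2.** *Let $\theta$ be open and suppose that $T_r\vdash\forall a\exists u\forall v\,(|v|\le|u|\to\theta(a,u,v))$. There are a constant $c$ and a polynomial time oracle algorithm $S$ such that, for every teacher $H$ and every $a$, the computation $S^H(a)$ has at most $r((|a|+2)^c)^c$ rounds and contains a query $u$ with $\theta(a,u,H(u))$.*

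*Proof.* Let $\mathcal F$ be the class of clocked polynomial time oracle algorithms that, for some $c$, use at most $r((n+2)^c)^c$ rounds on inputs of total length $n$. It contains $H$ and the PV functions, and it is closed under composition and definition by cases. Take a function symbol for each member of $\mathcal F$. Let $U$ be the set of universal sentences that hold for every teacher.

We claim that $U+\forall u\,\neg\theta(e,u,H(u))$ is inconsistent, where $e$ is a new constant. Otherwise let $M$ be a model of it given by Theorem 3.1. The sentence in the hypothesis fails in $M$ at $e$, so it suffices to show that $M\models T_r$. Clearly $M\models\mathrm{True}_0$. Using definition by cases, we may take $q=1$ in Theorem 3.1.

Suppose that the premise of (BB) holds in $M$. Then some term satisfies $\varphi'(i,t(i,\bar p))$ for all $i<|a|$. The algorithm that computes all these values in parallel and lists them belongs to $\mathcal F$, and $U$ says that it does so. Its value is the required $w$.

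Suppose that the premise of (IND) holds, and choose $y_0$ with $\varphi'(0,y_0)$. Some term $t$ satisfies
$$i<R\wedge\varphi'(i,y)\ \to\ \varphi'(i+1,t(i,y,\bar p))$$
for all $i,y$. Consider the algorithm that starts with $(0,y_0)$ and replaces $(i,y)$ by $(i+1,t(i,y,\bar p))$ as long as $i<R$ and the new pair satisfies $\varphi'$. It belongs to $\mathcal F$, since $\varphi'$ bounds the length of $y$. According to $U$, its final pair $(I,Y)$ satisfies $I\le R$ and $\varphi'(I,Y)$, and if $I<R$ then $\neg\varphi'(I+1,t(I,Y,\bar p))$. Hence $I=R$, and $\psi(R)$ holds. This proves the claim.

By Herbrand's theorem, $U\vdash\bigvee_i\theta(e,t_i(e),H(t_i(e)))$ for finitely many terms $t_i$. The algorithm $S$ evaluates these terms at $a$ and queries their values. ∎

A *description* of a string $w$ is the code $y$ of a pair consisting of the binary numeral for $|w|$ and a circuit that maps each position $p<|w|$, written in binary, to the bit $w_p$.

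A *process* is a polynomial time function $W(1^{(n)},v)$. A *play* of $W$ at $n$ is a sequence $y_1,\dots,y_R$ such that each $y_j$ is a description of $W(1^{(n)},\langle y_1,\dots,y_{j-1}\rangle)$. Its *length* is $R$ and its *width* is $\max_j|y_j|$. Compressing uniformly generated circuits is the idea of [SW14]. Its repeated use against a student goes back to [KO17, CKKO21, Kra21].

Define a polynomial time function $g_k$ as follows. Suppose that $x=\langle y,p,q\rangle0\cdots0$, where $y$ describes a string $w$ and $q\le|x|^{k+1}$. Suppose also that the $q$ bits of $w$ starting at position $p$ encode a circuit $C$ with $|x|$ inputs. Then $g_k(x)=1-C(x)$. In all other cases $g_k(x)=0$. Only $q$ bits of $w$ have to be computed.

Call $u$ *proper for $n$* if $u=\langle1^{(N)},C\rangle$, where $N\ge n$ and $C$ is a circuit with $N$ inputs and size at most $N^k$. Let $\theta_k(a,u,v)$ say that $u$ is proper for $|a|$ and that $|v|=N$ implies $C(v)=g_k(v)$. Thus $\mathrm{UP}^{io}_k(g_k)$ is equivalent to $\forall a\exists u\forall v\,\theta_k$.

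**Lemma 3.3.** *Let $n$ be large and let $u=\langle1^{(N)},C\rangle$ be proper for $n$. Suppose that the code of $C$ has length $q$ and occurs at position $p$ of a string with a description $y$, where $|y|\le\sqrt n$. Then the $N$-bit string $x=\langle y,p,q\rangle0\cdots0$ satisfies $\neg\theta_k(1^{(n)},u,x)$.*

*Proof.* We have $|\langle y,p,q\rangle|=O(\sqrt n)\le N$ and $q\le N^{k+1}$. So $g_k(x)=1-C(x)$. ∎

**Lemma 3.4.** *If $T_r\vdash\mathrm{UP}^{io}_k(g_k)$, then there are a process $W$ and a constant $c$ such that, for all large $n$, there is no play of $W$ at $n$ of length $r(n^c)^c$ and width at most $\sqrt n$.*

*Proof.* Apply Lemma 3.2 to $\theta_k$. After increasing $c$, the algorithm $S$ uses at most $r(n^c)^c$ rounds on $1^{(n)}$ for $n\ge2$.

On input $(1^{(n)},\langle y_1,\dots,y_{j-1}\rangle)$, the process $W$ simulates $S(1^{(n)})$. Let $w_i$ be the concatenation of the codes of the circuits in the proper queries of round $i$. In each round $i<j$ the process answers

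- a repeated query as before;
- a new improper query by the empty string;
- a new proper query by the string $x$ of Lemma 3.3, formed from $y_i$ and the location of the circuit in $w_i$.

It then outputs $w_j$. If $S$ has already stopped, or some $x$ cannot be formed, it outputs the empty string.

Along a play of the stated length and width, every query $u$ of $S$ receives an answer $v$ with $|v|\le|u|$ and $\neg\theta_k(1^{(n)},u,v)$. These answers extend to a teacher, contradicting Lemma 3.2. ∎

Descriptions will come from circuits for padded languages. For a process $W$ and $d\ge1$, let $h_{W,d}$ accept the strings $x=\langle n,v\rangle\,p\,10\cdots0$ such that $n\le|x|^d$ and bit $p$ of $W(1^{(n)},v)$ is 1. Here $n$ and $p$ are in binary. This is a polynomial time predicate.

**Lemma 3.5.** *Fix $W$ and $d$. Let $n$ be large, $N\le n\le N^d$ and $|v|\le N/4$. From $(1^{(n)},N,v)$ one can compute in polynomial time a list $X$ of $N$-bit strings with the following property. For $s\ge N$, any circuit of size at most $s$ that agrees with $h_{W,d}$ on $X$ can be converted in polynomial time into a description of $W(1^{(n)},v)$ of length $O(s\log s)$.*

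*Proof.* List the $N$-bit strings $\langle n,v\rangle\,p\,10\cdots0$ for all $p<|W(1^{(n)},v)|$, writing every $p$ with the same number $O(\log n)$ of bits. They fit because $2|v|+O(\log n)\le N$. In the given circuit, fix all inputs other than those carrying $p$. ∎

## 4. Proof of Theorem 2.1

Call a length $N$ *$k$-good* for $h$ if the language of $h$ has a circuit of size at most $N^k$ at that length. Call $h$ *$k$-dense* if there is $b$ such that, for all large $n$, the interval $[n,n^b]$ contains a $k$-good length.

Suppose first that for every $k$ some $h$ is not $k$-dense, and fix such $k$ and $h$. By compactness, there is a model of true arithmetic with a nonstandard $n$ such that $[n,n^b]$ contains no $k$-good length for any standard $b$. The strings of length at most $n^b$, for standard $b$, form a substructure in which $\mathrm{UP}^{io}_k(h)$ fails. This substructure satisfies $\mathrm{True}_{\rm sub}$ and every $T_r$, because the existential quantifiers in their axioms have witnesses of polynomial length. Both parts of the theorem follow, with any $r$.

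For the rest of the section we may therefore assume that

$(*)$ there is $k_0\ge1$ such that every $h$ is $k_0$-dense.

We show that the explicit function $g_k$ then works for each $k$.

**Lemma 4.1.** *Assume $(*)$. For every process $W$ and constant $R\ge1$ there is $\varepsilon>0$ such that, for infinitely many $n$, there are integers $n^\varepsilon\le N_0\le\dots\le N_R=n$ with the following property. If $j<R$ and $|v|\le N_j^{1/2}$, then $W(1^{(n)},v)$ has a description of length at most $N_{j+1}^{1/4}$.*

*Proof.* Let $K=4(k_0+1)$, and let the integer $b(d)$ witness that $h_{W,d}$ is $k_0$-dense. Define exponents in descending order of their indices by
$$d_{R-1}=K,\qquad d_j=K\,b(d_{j+1})\,d_{j+1}.$$
Now choose lengths in ascending order. Let $N_0$ be any large $k_0$-good length for $h_{W,d_0}$. For $j<R-1$, choose $N_{j+1}\in[N_j^K,N_j^{K b(d_{j+1})}]$ that is $k_0$-good for $h_{W,d_{j+1}}$. Put $n=N_R=N_{R-1}^K$.

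Downward induction gives $n\le N_j^{d_j}$ for all $j<R$, so we can take $\varepsilon=1/d_0$. For $|v|\le N_j^{1/2}$, Lemma 3.5 gives a description of length $O(N_j^{k_0}\log N_j)\le N_j^{k_0+1}\le N_{j+1}^{1/4}$. ∎

*Proof of part (a).* For every $W$ and $R$, there are infinitely many $n$ at which $W$ has a play of length $R$ and width at most $\sqrt n$. Indeed, by Lemma 4.1 we can successively choose $y_j$ with $|y_j|\le N_j^{1/4}$, since then $|\langle y_1,\dots,y_j\rangle|\le N_j^{1/2}$ for large $n$.

Let $W_1,W_2,\dots$ be an effective list of all processes, each occurring infinitely often. Consider a machine that works in stages. In stage $j$ it searches for some $n_j\ge j$ and a play of $W_j$ at $n_j$ of length $(j+1)^j$ and width at most $\sqrt{n_j}$. It then idles for $n_j^j$ steps. Every stage terminates.

Let $r(n)$ be 2 plus the number of stages completed within the first $n$ steps. This is an unbounded bound, and $r(n_j^j)\le j+1$.

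Suppose that $T_r\vdash\mathrm{UP}^{io}_k(g_k)$, and take $W$ and $c$ from Lemma 3.4. Choose a large $j\ge c$ with $W_j=W$. Then $r(n_j^c)^c\le(j+1)^j$, so an initial part of the play found in stage $j$ contradicts the lemma. ∎

*Proof of part (b).* Skolemize $\mathrm{True}_{\rm sub}$. Interpret the Skolem symbols in the standard model by witnesses, using the empty string when there is none. The resulting theory is universal and true. Each Skolem function has values of length $m^{o(1)}$ on arguments of length at most $m$.

Suppose that $\mathrm{True}_{\rm sub}\vdash\mathrm{UP}^{io}_k(g_k)$. The KPT theorem [KPT91] says that if a universal theory proves $\forall a\exists u\forall v\,\theta$ with $\theta$ open, then for some terms $t_1,\dots,t_R$ it proves
$$\bigvee_{j=1}^R\theta\big(a,t_j(a,v_1,\dots,v_{j-1}),v_j\big).\tag{1}$$
Apply this to $\theta_k$, and define a process $W$ as follows. On input $(1^{(n)},\langle\sigma_1,y_1,\dots,y_{j-1},\sigma_j\rangle)$ it evaluates $t_1,\dots,t_j$ at $a=1^{(n)}$, reading the values of the Skolem symbols in $t_i$ from the list $\sigma_i$. For $i<j$, if $t_i$ is proper then $v_i$ is the string of Lemma 3.3 formed from $y_i$ with $p=0$. If $t_i$ is improper, or the string cannot be formed, $v_i$ is empty. The output is the code of the circuit in $t_j$, or the empty string if $t_j$ is improper.

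Take a large $n$ from Lemma 4.1. We successively choose $\sigma_j$ to list the true Skolem values, and $y_j$ to describe the output of $W$, with $|y_j|\le N_j^{1/4}$. To see that this is possible, note that all subterms have length $n^{O(1)}$. Hence $|\sigma_i|\le n^{o(1)}\le N_0^{1/4}$, and the list given to $W$ at step $j$ has length at most $N_{j-1}^{1/2}$.

By Lemma 3.3, all disjuncts of (1) are now false, a contradiction. ∎

## 5. Proof of Theorem 2.2

If $r$ is bounded, (IND) is trivial and the claim follows from Theorem 2.1(a). So let $r$ be unbounded, and assume throughout this section that $T_r$ proves $\mathrm P\subseteq\mathrm{SIZE}(s_r)$. Put
$$\lambda=n^{r(n)^{-1/4}}(\log n)^2,\qquad L=\lceil r(n)^{1/8}\rceil .$$
Since $r(n)\to\infty$ and $r(n)=O(\log n)$, we have
$$(4\lambda)^L=n^{o(1)}.\tag{2}$$

**Lemma 5.1.** *For every process $V$ there is a polynomial time algorithm $G$ such that, for all large $n$ and all $v$ with $|v|\le\sqrt n$, the string $G(1^{(n)},v)$ is a description of $V(1^{(n)},v)$ of length at most $\lambda\max(|v|,n^{1/4})$.*

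*Proof.* Let $h=h_{V,4}$, and choose $c$ with $T_r\vdash\mathrm{UP}_{s_r,c}(h)$. Then $T_r$ proves that for every $1^{(N)}$, $N\ge1$, and every list $X$ of $N$-bit strings, some circuit of size at most $c\,s_r(N)$ agrees with $h$ on $X$. This property of the circuit is open and can be tested in polynomial time. Apply Lemma 3.2, run $S$ with the teacher that always returns the empty string, and test its queries. This finds such a circuit in polynomial time.

Use this algorithm in Lemma 3.5 with $N=\max(4|v|,\lceil n^{1/4}\rceil)$. By regularity, $r(n)\le r(N^4)\le r(N)^4$, so $s_r(N)\le2N\,n^{r(n)^{-1/4}}$. The description has length $O(s_r(N)\log n)$, which is within the stated bound for large $n$. ∎

**Lemma 5.2.** *For every integer $D\ge0$ and every process $W$ there is a function $m(n)=n^{1/4+o(1)}$ such that, for all large $n$, there is a play of $W$ at $n$ of length $L^D$ and width at most $m(n)$.*

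*Proof.* We use induction on $D$, for all processes simultaneously. The case $D=0$ is Lemma 5.1. Assume the claim for $D$, and let $W$ be given.

First define a process $V$. On input $(1^{(n)},\langle z,y_1,\dots,y_i\rangle)$ it checks that $z$ describes the code of a list $P$, and that this code has length at most $n$. It recovers $P$, appends $y_1,\dots,y_i$, and returns the value of $W$ on $1^{(n)}$ and the resulting list. If the check fails, it returns the empty string. Let $G$ be given by Lemma 5.1 for $V$.

For $z$ describing $P$ as above, let $\mathrm{Ext}(z)$ be the code of $P$ extended by the $L$ strings
$$y_{i+1}=G(1^{(n)},\langle z,y_1,\dots,y_i\rangle),\qquad 0\le i<L.$$
If $z$ fails the check, or one of these argument lists is longer than $\sqrt n$, let $\mathrm{Ext}(z)$ be empty. Then $\mathrm{Ext}$ is computable in polynomial time from $1^{(n)}$ and $z$. So the following defines a process:
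$$W'(1^{(n)},\langle\,\rangle)=\langle\,\rangle,\qquad W'(1^{(n)},\langle z_1,\dots,z_j\rangle)=\mathrm{Ext}(z_j).$$
By the induction hypothesis, for large $n$ the process $W'$ has a play $z_1,\dots,z_{L^D}$ of width at most $m'=n^{1/4+o(1)}$. We may assume that $m'\ge n^{1/4}$. Put $m=3(4\lambda)^Lm'$. By (2), $m=n^{1/4+o(1)}\le\sqrt n$.

Suppose that $|z|\le m'$ and that $z$ describes a play $P$ of $W$ whose code has length at most $n$. Put $\mu_i=\max(|\langle z,y_1,\dots,y_i\rangle|,n^{1/4})$. Then $\mu_0\le3m'$. As long as $\mu_i\le\sqrt n$, we have $|y_{i+1}|\le\lambda\mu_i$ and hence $\mu_{i+1}\le4\lambda\mu_i$. Therefore $\mu_i\le m$ for all $i\le L$, and Lemma 5.1 applies at every step. By the definition of $V$, the string $\mathrm{Ext}(z)$ encodes a play of $W$ that extends $P$ by $L$ entries, each of length at most $m$.

Now $z_1$ describes the empty play, and $z_{j+1}$ describes $\mathrm{Ext}(z_j)$. By induction on $j\le L^D$, the string $\mathrm{Ext}(z_j)$ encodes a play of $W$ of length $jL$ and width at most $m$. The condition on code length is maintained because $O(L^{D+1}m)\le n$. Taking $j=L^D$ completes the induction on $D$. ∎

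Since $s_r(n)=O(n^{3/2})$, our assumption gives $T_r\vdash\mathrm{UP}^{io}_2(g_2)$. Take $W$ and $c$ from Lemma 3.4. By regularity,
$$r(n^c)^c\le r(n)^{2c^2}\le L^{16c^2}.$$
So Lemma 5.2 with $D=16c^2$ contradicts Lemma 3.4. This proves Theorem 2.2. ∎

The argument also strengthens the learning lower bound of [CKKO21]. A polynomial time learner with equivalence queries, all of whose hypotheses obey the size bound, can replace $S$ in Lemma 3.4. When given counterexamples from $X$, it also finds the circuit needed in Lemma 5.1. Hence for each $\gamma<1$, some language in P has no such learner with size bound $O(n2^{(\log n)^\gamma})$ and polylogarithmically many queries.

## 6. Proof of Theorem 2.4

Both constructions store the results of computations at addresses that those computations do not inspect, as in Wilson [Wil85] and Heller [Hel86]. In part (a), a counterexample to one address reveals the next, and the work lies in bounding the length of this chain.

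### Part (a)

**Parameters.** Put $\tau_t=2^{2^t}$. *Block* $\beta$ is the interval $(\tau_{\beta-1},\tau_\beta]$. Its *levels* are the integers
$$\big\lceil\tau_{\beta-1}^{\,1+i/r(\tau_\beta)}\big\rceil,\qquad 1\le i\le r(\tau_\beta).$$
Every $n$ in the block has a level $\ell$ in the block with $n\le\ell\le s_r(n)$, computable in time polynomial in $n$.

Let $\delta(\beta)\ge1$ be a nondecreasing unbounded integer function with $\delta(\beta+1)\le\delta(\beta)+1$. Put
$$\kappa(\beta)=\beta+\delta(\beta),\qquad B(\beta)=1+\big(\delta(\kappa(\beta))+1\big)\,r(\tau_{\kappa(\beta)}).$$
For $n$ in block $\beta$, regularity gives $r(\tau_{\kappa(\beta)})\le r(n)^{2^{\delta(\beta)+1}}$. Also $\delta(\kappa(\beta))\le2\delta(\beta)$. Hence $B(\beta)^{\delta(\beta)}\le r(n)^{f(\delta(\beta))}$ for a fixed function $f$. Since $r(n)=O(2^\beta)$, we can let $\delta$ grow so slowly that, for all large $\beta$ and all $n$ in block $\beta$,
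$$\delta(\beta)\le\beta,\qquad B(\beta)^{\delta(\beta)}<r'(n),\qquad B(\beta)^{\delta(\beta)}\le2^{\beta^2}.\tag{3}$$
We use only blocks $\beta\ge\beta_0$, for a large constant $\beta_0$.

A *name* is a tuple $z=\langle\ell,t,j,\sigma_{\ell,t,j}\rangle$ in which

- $\ell$ is a level of some block $\beta$;
- the *class* $t$ satisfies $\beta\le t\le\kappa(\beta)$;
- the *rank* $j$ satisfies $0\le j\le B(\beta)^{\kappa(\beta)-t}$.

The *password* $\sigma_{\ell,t,j}$ is empty for $j=0$. For $j>0$ it is a string of length $10\ell$, chosen below.

A level with names of class $t$ lies in one of the blocks $t-\delta(t),\dots,t$. So for $t\le\kappa(\beta)$ there are at most $B(\beta)-1$ such levels. By (3), there are $2^{O(\beta^2)}$ names of class at most $\kappa(\beta)$.

**The oracle.** Let $z$ be a name of level $\ell$ and class $t$, and let $y=\langle e,x\rangle$ have length at most $3\ell$, where $e$ is an oracle machine. We will define a value $\mathrm{Run}(z,y)\in\{0,1,\bot\}$. There are two kinds of *questions*.

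- The answer to the *short* question $\langle z,y\rangle$ is $\mathrm{Run}(z,y)$.
- The answer to the *long* question $\langle z,y,1^{(\tau_t)}\rangle$ is the name with the same level and class and the next rank, provided that this name exists and $\mathrm{Run}(z,y)=\bot$. We then say that the name is *issued*.

In all other cases, and for all other strings, the answer is an error symbol. The oracle $A$ is the bit graph of the answer function.

The procedure $\mathrm{Run}(z,y)$ uses a stack of names, initially empty. If $z$ has rank 0, it returns $\bot$ at once. Otherwise it keeps $z$ on the stack while it simulates $e$ on $x$ for $\tau_t$ steps. It returns 1 if $e$ accepts within this time, and 0 if not. A query that concerns no question is answered according to the error symbol. When the simulation needs the answer to a question about $(z',y')$, there are two cases.

- If $z'$ is not on the stack, invoke $\mathrm{Run}(z',y')$ recursively and answer according to its result.
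- If $z'$ is on the stack, discard all invocations above the one belonging to $z'$, and let that invocation return $\bot$.

An *execution* is a run of this procedure started with the empty stack. The oracle is defined by the results of executions. We will use the following observation.

$(\dagger)$ A recursive invocation that returns, rather than being discarded, proceeds exactly as the execution with the same arguments.

Indeed, the names below it on the stack can affect it only by causing it to be discarded.

**Claim 1.** *The passwords can be chosen so that every execution terminates and has the following property. If it starts at level $\ell$, then every name of positive rank and level at least $\ell$ that is the subject of a question has been issued earlier in that execution.*

*Proof.* Choose the passwords independently and uniformly. Fix the level $\ell$, class and rank of $z$, and fix $y$. Let $\beta$ be the block of $\ell$, and condition on the passwords of levels below $\ell$.

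Consider the modified execution in which questions about a name of positive rank and level at least $\ell$ receive the error symbol until that name has been issued. Call a question rejected in this way a *guess*. The real and modified executions agree up to the first guess.

A long question of class $t$ is longer than $\tau_t$, so only a simulation of class greater than $t$ can ask it. Every name on the stack of the modified execution either has level at most $\ell$ or has been issued. Inductively, all of them have class at most $\kappa(\beta)$. They are distinct, so the stack has height $2^{O(\beta^2)}$. The total number of queries is thus at most
$$(\tau_{\kappa(\beta)}+1)^{2^{O(\beta^2)}}\le2^\ell,$$
since $\ell>2^{2^{\beta-1}}$ and $\beta\ge\beta_0$.

Given the history of the modified execution, the passwords of level at least $\ell$ that have not been issued are still uniform. So each query is a guess with probability at most $2^{-10\ell}$. There are at most $\ell\,2^{3\ell+1}$ executions starting at level $\ell$. The probability that any guess occurs is therefore at most $\sum_\ell\ell\,2^{3\ell+1}2^\ell2^{-10\ell}<1$. ∎

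Fix such passwords. Then $A$ is well defined. By $(\dagger)$, whenever $\mathrm{Run}(z,\langle e,x\rangle)\ne\bot$, this value is the result of running $e$ on $x$ with oracle $A$ for $\tau_t$ steps.

**Claim 2.** *If a name of class $t$ and rank $j\ge1$ is issued in an execution, then at some moment the stack holds at least $j$ names of class greater than $t$.*

*Proof.* We use induction on $j$. The simulation that asks the long question has class greater than $t$, which settles the case $j=1$.

For $j>1$, answering the question involved an invocation $\mathrm{Run}(z',y')$ that returned $\bot$, where $z'$ has class $t$ and rank $j-1$. By $(\dagger)$ we may view it as an execution. It returned $\bot$ because a question about $z'$ was asked, so by Claim 1 it issued $z'$. By the induction hypothesis, its part of the stack at some moment held $j-1$ names of class greater than $t$. The name of the asking simulation lay below them. ∎

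**Claim 3.** *If $z$ has the largest rank for its level and class, then $\mathrm{Run}(z,y)\ne\bot$ for all $y$.*

*Proof.* Let $z$ have level $\ell$ in block $\beta$, and write $\kappa=\kappa(\beta)$ and $B=B(\beta)$. Let $\nu_t$ be the number of distinct names of class greater than $t$ that ever appear on the stack in the execution $\mathrm{Run}(z,y)$. We show by downward induction on $t\le\kappa$ that
$$\nu_t<B^{\kappa-t}.$$
We saw in the proof of Claim 1 that $\nu_\kappa=0$.

Assume the inequality for $t$. Every name of class $t$ on the stack has rank between 1 and $B^{\kappa-t}$. If its level is at most $\ell$, this follows from the monotonicity of $B(\cdot)$ and $\kappa(\cdot)$. Otherwise the name was issued, and its rank is at most $\nu_t$ by Claim 2. At most $B-1$ levels have names of class $t$, so
$$\nu_{t-1}\le\nu_t+(B-1)B^{\kappa-t}<B^{\kappa-t+1}.$$

Now let $t$ be the class of $z$, so that its rank is $B^{\kappa-t}$. If the execution returned $\bot$, it would have issued $z$, by Claim 1. Claim 2 would then give $\nu_t\ge B^{\kappa-t}$, a contradiction. ∎

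**The proof in $T^A_{r'}$.** Let machine $e$ decide whether $h(x)\ne0$ in time $n^d$ for large $n$. For $n$ in block $\beta$, take a level $\ell$ of that block with $n\le\ell\le s_r(n)$, and put $t=\beta+\lceil\log d\rceil$. For all $n$ above some constant, we have $t\le\kappa(\beta)$ and $n^d\le\tau_t\le n^{O(1)}$, and $|\langle e,x\rangle|\le3\ell$ whenever $|x|=n$. So names of level $\ell$ and class $t$ can be recognized, and both kinds of questions about them can be asked, in time polynomial in $n$.

Let $\psi(j)$ say that there is a name of level $\ell$, class $t$ and rank $j$. The true universal sentences imply $\psi(0)$, and by (3) they imply $\neg\psi(r'(n))$. Thus (IND) gives some $j$ and such a name $z$ of rank $j$, with $\neg\psi(j+1)$.

By Claim 3, the following is a true universal statement about these names and all $x$ of length $n$: if the short answer for $(z,\langle e,x\rangle)$ is not the truth value of $h(x)\ne0$, then the long answer is a name of the next rank. Hence the theory proves that all short answers for our $z$ are correct.

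A single oracle gate with $z$ hardwired is therefore a correct circuit, of size $O(\ell)=O(s_r(n))$. The finitely many remaining lengths are absorbed into the constant. ∎

### Part (b)

For each $m\ge1$ the oracle encodes functions
$$E:\{0,1\}^{4m}\times\{0,1\}^m\to\{0,1\},\quad F:\{0,1\}^{3m}\to\{0,1\}^{4m},\quad F':\{0,1\}^{4m}\to\{0,1\}^{3m}.$$
In stage $m$, for every $y=\langle e,x\rangle$ of length $m$, we run $e$ on $x$ for $2^m$ steps and record the result. Queries with parameter $m'\ge m$ are handled as follows.

- If the query concerns $E(z,\cdot)$ or $F'(z)$ for an unused $z$, choose an unused $p\in\{0,1\}^{3m'}$. Set $F(p)=z$, $F'(z)=p$ and $E(z,\cdot)=0$, and mark $z$ and $p$ as used.
- If it concerns $F(p)$ for an unused $p$, set this value arbitrarily and mark $p$ as used.

Fewer than $2\cdot4^{m'}\le2^{3m'}$ queries are made through stage $m'$, so an unused $p$ is always available. At the end of stage $m$, let $E(z,y)$ be the recorded result for every unused $z$ of length $4m$. Fill in the remaining values with parameter $m$ arbitrarily.

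For every $z$, either $F(F'(z))=z$ or $E(z,\cdot)$ gives all the recorded results. For each fixed polynomial time machine and all large input lengths, this is a true universal statement. The dual weak pigeonhole principle supplies some $z$ outside the range of $F$. Hardwiring this $z$ into one oracle gate gives a circuit of linear size. ∎

We close with a conditional result for the unrelativized $S^1_2$. It uses the easy witness lemma of Murray and Williams [MW18]: if $\mathrm{NP}\subseteq\mathrm{SIZE}(n^j)$ for some $j$, then there is $j'$ such that, for every NP verifier, every positive instance of large length $m$ has a witness whose bits are computed by a circuit of size $O(m^{j'})$.

**Proposition 6.1.** *If $S^1_2+\mathrm{True}_0\vdash\mathrm{UP}^{io}_k(g_k)$ for some $k$, then $\mathrm{NP}\not\subseteq\mathrm{SIZE}(n^j)$ for every $j$.*

*Proof.* Suppose otherwise, and take $j'$ as above. Take $W$ and $c$ from Lemma 3.4 for $r(n)=n+2$.

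Consider instances $\langle n,i\rangle$ with $i\le r(n^c)^c$, padded to length $m=\lceil n^{1/(4j')}\rceil$. A witness consists of the string $W(1^{(n)},P)$ followed by $P$, in padded fields, where $P$ encodes a play at $n$ of length $i$ and width at most $\sqrt n$. It can be verified in time polynomial in $m$.

If such a play exists and $n$ is large, some witness has a circuit of size $O(n^{1/4})$. This gives a description of its first field of length at most $\sqrt n$, and hence a play of length $i+1$. Starting with the empty play, we reach length $r(n^c)^c$, contradicting Lemma 3.4. ∎
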